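\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title{Longer optimal locally recoverable codes via unitary groups and hypergraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Lo}{\Lambda_{\circ}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
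\DeclareMathOperator{\ex}{ex}

\begin{document}

\maketitle

\begin{abstract}
A locally recoverable code is optimal if it meets the Singleton-type bound. Xing and Yuan showed that hypergraphs on $q$ vertices without short Berge cycles yield $q$-ary optimal codes. For distance $d$, locality $r\ge d-2$ and $t=\lfloor (d-1)/2\rfloor$, they obtained length $q^{1+1/(t-1)}$ times a logarithmic factor. This exponent comes from a random choice, and it has remained the best known for every $d\ge 17$.

\smallskip
In this paper, we give an explicit construction of optimal locally recoverable codes of length $\Omega_{d,r}\big(q^{1+3/\lceil (8t-5)/3\rceil}\big)$ over every field $\F_q$. This is a polynomial improvement for every $d\ge17$. For large $d$, the exponent rises from about $1+\frac{2}{d}$ to about $1+\frac{9}{4d}$. The codes come from hypergraphs of arbitrary uniformity and large girth that have polynomially more edges than the probabilistic method provides. We build these from the unitary group of a division algebra of degree three. In addition, we improve the known lengths for $9\le d\le 12$.
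\end{abstract}

\section{Introduction}
In a distributed storage system, one wants to rebuild a lost symbol from a few of the surviving ones. A code in which every symbol is determined by $r$ other symbols is called a locally recoverable code (LRC for short) with locality $r$. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} proved that such a code $C$ of length $n$ and dimension $k$ obeys the Singleton-type bound
\begin{equation}\label{eq:singleton}
d(C)\le n-k-\left\lceil \frac kr\right\rceil+2.
\end{equation}
Codes for which equality holds are called optimal. We study how long an optimal linear LRC over $\F_q$ can be when the distance $d$ and the locality $r$ are fixed. Throughout the paper, we put
\[
t=\left\lfloor\frac{d-1}{2}\right\rfloor .
\]

\subsection{Known results}
Tamo and Barg \cite{TB14} constructed optimal LRCs of length about $q$. For $d=3,4$ the length is unbounded \cite{LXY}. For $d\ge5$, Guruswami, Xing and Yuan \cite{GXY} proved the upper bound $O(dq^{3+4/(d-4)})$, and they obtained length $\Omega_{d,r}(q^{1+1/(t-1)})$ by a greedy algorithm when $r\ge d-2$. Jin \cite{J18} treated $d=5,6$ with parity-check matrices of Vandermonde type.

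Xing and Yuan \cite{XY} proved that such a matrix defines an optimal LRC exactly when its evaluation sets form an $(r+1)$-uniform hypergraph of girth greater than $t$. Their main theorem states that for $r\ge d-2$ one can reach length $q^{2-o(1)}$ if $d=7,8$, length $q^{3/2-o(1)}$ if $d=9,10$, and length
\begin{equation}\label{eq:old}
\Omega_{d,r}\left(q(q\log q)^{\frac1{t-1}}\right)
\end{equation}
if $d\ge 11$. In the last case their construction is explicit when the logarithm is dropped. A proof of the hypergraph bound behind \eqref{eq:old} was given by Shangguan and Tamo \cite{ST20}.

Later progress concerns small distances. Haymaker, Tait and Timmons \cite{HTT} pointed out that the case $d=9,10$ rests on a claim about hypergraphs of girth five that had not been proved. They established the exponent $10/7$ for $d=9,10$ and $4/3$ for $d=11,12$. Parvatov \cite{P26} used generalized hexagons and octagons to reach $11/8-o(1)$ for $d=11,12$ and $11/9-o(1)$ for $13\le d\le16$. Finite thick generalized polygons of larger girth do not exist. To our knowledge, \eqref{eq:old} is the best known bound for all $d\ge17$.

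\subsection{Our results, comparison and what remains open}
Our main result is part (i) of the following theorem. The boundary case $r=d-2$ is understood as in \cite{GXY,XY}; see Section \ref{sec:lrc}.

\begin{theorem}\label{thm:main}
Fix $d\ge5$ and $r\ge d-2$. For every prime power $q$ and every multiple $n$ of $r+1$ with $2(r+1)\le n\le n_0$, there is a $q$-ary optimal linear LRC of length $n$, distance $d$ and locality $r$, where one may take
\begin{enumerate}
\item[{\rm (i)}] $n_0=\Omega_{d,r}\left(q^{1+\frac{3}{\lceil (8t-5)/3\rceil}}\right)$ for every $d$, and these codes can be constructed deterministically in time polynomial in $q$;
\item[{\rm (ii)}] $n_0=\Omega_r(q^{11/8})$ for $d=11,12$; and
\item[{\rm (iii)}] $n_0=q^{3/2-o(1)}$ for $d=9,10$.
\end{enumerate}
\end{theorem}

The exponent in (i) is at least $1+\frac{9}{8t-3}$. It exceeds the exponent in \eqref{eq:old} for all $d\ge15$, and it is the best known for all $d\ge17$. Parts (ii) and (iii) are short supplements that rely on constructions of other authors. Part (ii) removes the $o(1)$ from the bound in \cite{P26}. Part (iii) follows from recent work of Yekhanin \cite{Y26} and fills the gap noted in \cite{HTT}. The table compares the exponents of $q$.

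\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
$d$ & $9,10$ & $11,12$ & $17,18$ & $19,20$ & $21,22$ & $d\to\infty$\\ \hline
previous & $\frac{10}{7}$ & $\frac{11}8-o(1)$ & $\frac87$ & $\frac98$ & $\frac{10}9$ & $1+\frac{2+o(1)}{d}$\\
Theorem \ref{thm:main} & $\frac32-o(1)$ & $\frac{11}8$ & $\frac{23}{20}$ & $\frac{26}{23}$ & $\frac{28}{25}$ & $1+\frac{9/4+o(1)}{d}$
\end{tabular}
\end{center}

Part (i) is a consequence of a new bound in extremal graph theory. Let $\ex_s(v,t)$ be the largest number of edges in an $s$-uniform hypergraph on $v$ vertices with girth greater than $t$.

\begin{theorem}\label{thm:hyper}
For all fixed $s\ge2$ and $t\ge2$, we have $\ex_s(v,t)=\Omega_{s,t}\left(v^{1+\frac{3}{\lceil (8t-5)/3\rceil}}\right)$.
\end{theorem}

For $s\ge3$ and $t\ge8$, this appears to be the first polynomial improvement on the probabilistic exponent $1+\frac1{t-1}$.

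We do not determine the maximal length. Xing and Yuan conjectured that it is at most $q^{1+O(1/d)}$, and we neither prove nor disprove this. The Moore-type bound $\ex_s(v,t)=O(v^{1+1/\lfloor t/2\rfloor})$ (see \cite{H02} and \cite[Section 5]{XY}) limits their matrices to the exponent $1+\frac{4+o(1)}d$. Our result shows that the constant reachable with these matrices lies between $9/4$ and $4$. We obtain nothing new for $d\le 8$ or $13\le d\le16$.

\subsection{Our techniques}
We start from the Bruhat--Tits tree of a unitary group in three variables. Its two kinds of vertices have degrees $p^3+1$ and $p+1$, where $p$ is an auxiliary prime. We view the first kind as points and the second as hyperedges. A group $\Gamma$ of unitary elements of a skew polynomial algebra over $\F_{p^3}$ acts simply transitively on the points. We make the hypergraph finite by truncating the elements of $\Gamma$ modulo $X^t$.

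Two observations give the bound. First, a short cycle produces an element $\gamma\ne1$ with $\gamma\equiv1\pmod{X^t}$. The reduced norm of $\gamma-1$ is then a rational function with more zeros than poles. This is impossible, because in a division algebra that norm is nonzero. Second, there are only about $p^{8t/3}$ truncations rather than $p^{3t}$, because elements of $\Gamma$ have reduced norm one. The count $p^{3t}$ would merely recover the probabilistic exponent for large $t$, so this saving accounts for the factor $9/8$. Finally, we fill each large hyperedge recursively with a hypergraph of uniformity $r+1$.

Several ingredients are borrowed. Bounding the girth of a congruence quotient of a tree by a divisibility argument goes back to Margulis \cite{M88} and Lubotzky, Phillips and Sarnak \cite{LPS}, and to Morgenstern \cite{M94} for function fields. Unitary groups of division algebras of degree three over number fields were used to construct Ramanujan bigraphs in \cite{BC11,BFG15}. Groups acting simply transitively on one side of the tree appear in \cite{EFMP}. The skew polynomial algebra is the one behind the lattices of Cartwright and Steger \cite{CS98,LSV05}. The recursive filling is the device of Parvatov \cite{P26}. Our contribution is the function field group below, the girth and size estimates for its quotients, and their application to hypergraphs and codes.

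\subsection{Organization}
Section 2 collects facts on codes, hypergraphs and skew polynomials. Section 3 recalls how a hypergraph of large girth gives an optimal LRC. Section 4 contains the main construction. In Section 5, we pass to fixed uniformity and prove Theorems \ref{thm:main} and \ref{thm:hyper}.

\section{Preliminaries}
\subsection{Locally recoverable codes}\label{sec:lrc}
We write $[n]=\{1,\dots,n\}$. All codes are linear.

\begin{defn}{\rm
A code $C\subseteq\F_q^n$ has locality $r$ if, for each $i\in[n]$, the $i$-th coordinate of a codeword is a function of $r$ other coordinates, whose positions depend only on $i$.
}\end{defn}

Suppose that $n=m(r+1)$ with $m\ge2$, and that $C$ has locality $r$, distance at least $d$ and dimension
\begin{equation}\label{eq:dim}
k=mr-d+2.
\end{equation}
If $r\ge d-1$, then $\lceil k/r\rceil=m$ and the right side of \eqref{eq:singleton} equals $d$. Hence $C$ has distance exactly $d$ and is optimal. If $r=d-2$, no code of this length and distance $d$ meets \eqref{eq:singleton}. In that case we follow the convention of \cite{GXY,XY} and call $C$ optimal for distance $d$. In both cases it suffices to check the locality, the inequality $d(C)\ge d$ and \eqref{eq:dim}.

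\subsection{Hypergraphs}
A hypergraph is $s$-uniform if each of its edges is a set of $s$ vertices. Its incidence graph is the bipartite graph that joins each vertex to the edges containing it.

\begin{defn}{\rm
A Berge cycle of length $\ell\ge2$ consists of distinct vertices $x_1,\dots,x_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $x_i,x_{i+1}\in e_i$, where indices are taken modulo $\ell$. The girth is the least length of a Berge cycle.
}\end{defn}

Thus a hypergraph has girth greater than $t$ if and only if its incidence graph has no cycle of length at most $2t$.

\subsection{Skew polynomials}
Fix a prime $p\ge7$; it is unrelated to $q$. Let $K=\F_{p^3}$ and $\sigma(a)=a^p$, and let $\Nm$ and $\Tr$ be the norm and trace from $K$ to $\F_p$. Let $R$ be the ring of Laurent polynomials $\sum_i a_iX^i$ with $a_i\in K$, multiplied according to the rule $Xa=\sigma(a)X$. It is a domain whose units are the monomials $aX^i$ with $a\neq0$. By division with remainder, every right ideal of $R$ is principal. The map
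\[
\Big(\sum_i a_iX^i\Big)^*=\sum_i X^{-i}a_i
\]
is an involution of $R$, so that $(fg)^*=g^*f^*$.

The element $T=X^3$ is central, $T^*=T^{-1}$, and $R$ is free of rank $9$ over $Z=\F_p[T,T^{-1}]$. Inverting the nonzero elements of $Z$ gives a cyclic algebra $D$ of degree three with center $\F_p(T)$. Each element of $D$ has an expansion as a skew Laurent series in $X$, and $D$ is a division algebra.

Let $\Nrd:D\to\F_p(T)$ be the reduced norm. It is multiplicative. For any field $E\supseteq\F_p(T)$ and any $\F_p(T)$-algebra homomorphism $D\to M_3(E)$, it equals the determinant \cite[Sections 2.5 and 2.6]{GS}. Write $f=f_0+f_1X+f_2X^2$ with $f_i\in K(T)$, and let $\sigma,\Nm,\Tr$ extend to $K(T)$ with $\sigma(T)=T$. The determinant of right multiplication by $f$ in the basis $1,X,X^2$ is
\begin{equation}\label{eq:nrd}
\Nrd f=\Nm(f_0)+T\Nm(f_1)+T^2\Nm(f_2)-T\Tr\big(f_0\,\sigma(f_1)\,\sigma^2(f_2)\big).
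\end{equation}
In particular, $\Nrd(R)\subseteq Z$. In the next lemma, the dots stand for higher powers of $X$ or $T$.

\begin{lemma}\label{lem:norm}
Let $f\in D$ and $a\in K$.
\begin{itemize}
\item[{\rm (i)}] If $f=aX^i+\cdots$ with $a\ne0$, then $\Nrd f=\Nm(a)T^i+\cdots$.
\item[{\rm (ii)}] If $f=1+aX^{3j}+\cdots$ with $j\ge1$, then $\Nrd f=1+\Tr(a)T^j+\cdots$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:nrd}, we have $\Nrd a=\Nm(a)$ and $\Nrd X=T$, and $\Nrd g\equiv1\pmod T$ whenever $g\equiv1\pmod X$. Writing $f=aX^ig$ gives (i). In (ii), we have $f_0\equiv1+aT^j\pmod{T^{j+1}}$ and $f_1\equiv f_2\equiv0\pmod{T^j}$. Only the first term of \eqref{eq:nrd} survives modulo $T^{j+1}$, and it is congruent to $1+\Tr(a)T^j$.
\end{proof}

\section{A criterion on minimum distance}
Let $A_1,\dots,A_m$ be distinct subsets of $\F_q$ of size $r+1$, where $m\ge 2$. Let $C$ consist of the vectors $(c_{i,a})_{i\in[m],\,a\in A_i}$ that satisfy
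\begin{equation}\label{eq:checks}
\sum_{a\in A_i}c_{i,a}=0\quad(1\le i\le m),\qquad
\sum_{i=1}^m\sum_{a\in A_i}c_{i,a}a^j=0\quad(1\le j\le d-2).
\end{equation}
The following criterion is due to Xing and Yuan \cite[Section 3]{XY}. We include a short proof.

\begin{theorem}\label{thm:crit}
Let $d\ge5$ and $r\ge d-2$. If the hypergraph with edges $A_1,\dots,A_m$ has girth greater than $t$, then $C$ is an optimal LRC of length $m(r+1)$, distance $d$ and locality $r$.
\end{theorem}
\begin{proof}
The first $m$ checks give locality $r$. On the coordinates $(1,a)$, the first check and the last $d-2$ checks form a Vandermonde matrix of rank $d-1$. The other checks vanish on these coordinates and have disjoint supports. So all the checks are independent, and \eqref{eq:dim} holds.

Suppose that $c\in C$ is nonzero and has weight at most $d-1$. For $a\in\F_q$, put $y_a=\sum_{i:\,a\in A_i}c_{i,a}$. By \eqref{eq:checks}, we have $\sum_ay_aa^j=0$ for $0\le j\le d-2$. At most $d-1$ of the $y_a$ are nonzero, so they all vanish. Now regard the support of $c$ as a set of edges of the incidence graph. The sums of $c$ at each $A_i$ and at each $a$ are zero, so this subgraph has no vertex of degree one. Hence it contains a cycle. The length of this cycle is even and at most $d-1$, and so at most $2t$. This contradicts the girth assumption.
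\end{proof}

\section{An algebraic construction of hypergraphs}
The goal of this section is the following result.

\begin{theorem}\label{thm:base}
Let $p\ge7$ be a prime, let $t\ge2$, and put $N=\lceil(8t-2)/3\rceil$. There is a $(p+1)$-uniform hypergraph of girth greater than $t$ with
\[
(p^2+p+1)p^{N-2}\ \text{ vertices}\qquad\text{and}\qquad(p^4+p^2+1)p^{N-2}\ \text{ edges},
\]
in which every vertex lies in $p^3+1$ edges. It can be constructed deterministically in time polynomial in its size.
\end{theorem}

\subsection{An action on a Hermitian space}
Choose $\zeta\in\F_{p^2}$ of multiplicative order $p+1$, and put $\eta=\zeta^3$. Since $p+1>6$, we have $\eta^p=\eta^{-1}\ne\eta$. Therefore
\[
w=T+T^{-1}-(\eta+\eta^{-1})
\]
is a prime element of $Z$, with $w^*=w$ and $Z/wZ\cong\F_{p^2}$.

Let $\pi$ be a new variable, and put
\[
\mO=\F_{p^2}[[\pi]],\qquad E=\F_{p^2}((\pi)),\qquad V=\F_{p^6}((\pi)),\qquad \Lo=\F_{p^6}[[\pi]].
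\]
Then $V$ is a vector space of dimension three over $E$. For $x\in V$, define $\bar x$ and $\rho(x)$ by raising every coefficient to the power $p^3$ and $p^4$, respectively. The map $x\mapsto\bar x$ fixes $K$ and is nontrivial on $E$. The map $\rho$ generates the Galois group of $V/E$ and agrees with $\sigma$ on $K$. We equip $V$ with the Hermitian form
\[
\langle x,y\rangle=\Tr_{V/E}(x\bar y).
\]
By a lattice we mean a free $\mO$-submodule of $V$ of rank three. The dual of a lattice $\Lambda$ is $\Lambda^\#=\{x\in V:\langle x,\Lambda\rangle\subseteq\mO\}$. The trace form of $\F_{p^6}/\F_{p^2}$ is nondegenerate, so $\Lo$ is self-dual.

Put $\varepsilon=\eta-\eta^{-1}$ and $\xi=\zeta\,\frac{1+\varepsilon\pi}{1-\varepsilon\pi}\in\mO$. As $\bar\varepsilon=-\varepsilon$, we have $\xi\bar\xi=1$. Let $a\in K$ act on $V$ by multiplication, and let $X$ act by $x\mapsto\xi\rho(x)$. These maps are $E$-linear and respect the rule $Xa=\sigma(a)X$, so they define an action of $R$ that preserves $\Lo$. The element $T$ acts as the scalar $\xi^3$, which is transcendental over $\F_p$. Hence the action extends to $D$. The element $w$ acts as the scalar $6\varepsilon^2\pi+\cdots$, so $w\Lambda=\pi\Lambda$ for every lattice $\Lambda$.

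Each $a\in K$ is self-adjoint and $X$ is an isometry. Consequently, for all $f\in D$,
\begin{equation}\label{eq:adjoint}
\langle fx,y\rangle=\langle x,f^*y\rangle,\qquad \det(f|_V)=(\Nrd f)(\xi^3),\qquad \Nrd(f^*)=(\Nrd f)^*.
\end{equation}
The third identity follows from the first two, because the conjugate of $\xi^3$ is $\xi^{-3}$.

\begin{lemma}\label{lem:lattices}
\begin{itemize}
\item[{\rm (i)}] If $f\in R[1/w]$ and $f\Lo\subseteq\Lo$, then $f\in R$.
\item[{\rm (ii)}] Every lattice has the form $f\Lo$ for a unit $f$ of $R[1/w]$.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that for every $j\ge1$ the action induces an isomorphism
\begin{equation}\label{eq:iso}
R/w^jR\;\cong\;\End_{\mO}(\Lo/\pi^j\Lo).
\end{equation}
For $j=1$, the image contains multiplication by $K$ and by $\eta$, and hence by every element of $\F_{p^6}$. It also contains $\zeta\rho$. By the linear independence of $1,\rho,\rho^2$ over $\F_{p^6}$, the image is all of $\End_{\F_{p^2}}(\F_{p^6})$. Since $w$ acts as $\pi$ times a unit of $\mO$, surjectivity for every $j$ follows by induction. Both sides of \eqref{eq:iso} have $p^{18j}$ elements, so the map is bijective.

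For (i), write $f=w^{-j}g$ with $g\in R$ and $j\ge1$. Then $g\Lo\subseteq\pi^j\Lo$, and \eqref{eq:iso} gives $g\in w^jR$.

For (ii), after multiplying by a power of $w$ we may assume that our lattice $\Lambda$ satisfies $\pi^j\Lo\subseteq\Lambda\subseteq\Lo$ for some $j\ge1$. The set $I=\{g\in R:g\Lo\subseteq\Lambda\}$ is a right ideal, say $I=fR$. It contains $w^j$, so $f$ is a unit of $R[1/w]$ and $\pi^j\Lo\subseteq f\Lo\subseteq\Lambda$. Let $x\in\Lambda$. By \eqref{eq:iso}, there is $g\in R$ which, modulo $\pi^j\Lo$, sends one basis vector of $\Lo$ to $x$ and the other two to zero. Then $g\in I$, and so $x\in g\Lo+\pi^j\Lo\subseteq f\Lo$. Hence $\Lambda=f\Lo$.
\end{proof}

\subsection{The tree}
Call a lattice $L$ a \emph{block} if $\pi L\subseteq L^\#\subseteq L$ and $L/L^\#$ has dimension two over $\F_{p^2}$. Let $\mT$ be the bipartite graph on the self-dual lattices and the blocks in which $\Lambda$ is joined to $L$ when $\Lambda\subseteq L$. In that case $L^\#\subseteq\Lambda\subseteq L$, and by duality both quotients have length one. The graph $\mT$ is the Bruhat--Tits tree of the unitary group of $V$ (see \cite{T79}). For completeness, we prove the standard facts that we use.

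\begin{lemma}\label{lem:tree}
In $\mT$, self-dual lattices have degree $p^3+1$, blocks have degree $p+1$, and there are no cycles.
\end{lemma}
\begin{proof}
Let $\Lambda$ be self-dual. Then $\Lambda/\pi\Lambda$ is a nondegenerate Hermitian space of dimension three over $\F_{p^2}$. The lattices $L\supseteq\Lambda$ with $L/\Lambda$ of length one correspond to the lines $P=\pi L/\pi\Lambda$ of this space, and $L^\#/\pi\Lambda=P^\perp$. So $L$ is a block if and only if $P$ is isotropic. There are $p^3+1$ isotropic lines.

Let $L$ be a block. The form $\pi\langle\cdot,\cdot\rangle$ makes $L/L^\#$ a nondegenerate Hermitian space of dimension two. The neighbors of $L$ correspond to its isotropic lines, of which there are $p+1$.

Now let $\Lambda_0,L_1,\Lambda_1,\dots,L_\ell,\Lambda_\ell$ be a walk without backtracking, where $\ell\ge1$. We claim that
\[
\pi^{\ell-1}\Lambda_\ell\subseteq L_1\qquad\text{and}\qquad\pi^{\ell-1}\Lambda_\ell\not\subseteq\Lambda_0.
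\]
This implies $\Lambda_\ell\ne\Lambda_0$, so that $\mT$ has no cycles. The claim holds for $\ell=1$, since a self-dual lattice cannot properly contain another. Let $\ell\ge2$, and apply induction to the walk that starts at $\Lambda_1$. We find that $\pi^{\ell-1}\Lambda_\ell$ lies in $\pi L_2\subseteq\Lambda_1\subseteq L_1$, and that its image in $\Lambda_1/\pi\Lambda_1$ is the isotropic line $P_2=\pi L_2/\pi\Lambda_1$. On the other hand, $\Lambda_0\cap\Lambda_1=L_1^\#$ has image $P_1^\perp$, where $P_1=\pi L_1/\pi\Lambda_1$ is an isotropic line different from $P_2$. A nondegenerate space of dimension three has no totally isotropic plane. Hence $P_2\not\subseteq P_1^\perp$, which proves the claim.
\end{proof}

\subsection{A simply transitive group}
Define the group
\[
\Gamma=\{\gamma\in R[1/w]:\ \gamma^*\gamma=1,\ \Nrd\gamma=1\}.
\]
By \eqref{eq:adjoint}, it acts on $V$ by isometries, and hence on $\mT$.

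\begin{lemma}\label{lem:trans}
The map $\gamma\mapsto\gamma\Lo$ is a bijection from $\Gamma$ to the set of self-dual lattices.
\end{lemma}
\begin{proof}
Let $\Lambda$ be self-dual. By Lemma \ref{lem:lattices}(ii), $\Lambda=f\Lo$ for a unit $f$ of $R[1/w]$. The dual of $f\Lo$ is $(f^*)^{-1}\Lo$, so $f^*f\Lo=\Lo$. Lemma \ref{lem:lattices}(i), applied to $f^*f$ and its inverse, shows that $f^*f$ is a unit of $R$. It is fixed by the involution, so it is a nonzero constant $u\in K$.

The element $\Nrd f$ is a unit of $Z[1/w]$, so it equals $cT^iw^j$ with $0\ne c\in\F_p$. Taking reduced norms in $f^*f=u$ gives $c^2w^{2j}=\Nm(u)$, and hence $j=0$. Choose $a\in K$ with $\Nm(a)=c^{-1}$, and replace $f$ by $faX^{-i}$. This does not change $f\Lo$. We now have $\Nrd f=1$, and $f^*f$ is a constant $u$ with $\Nm(u)=1$. The elements of norm one in $K$ form a group of odd order $p^2+p+1$. So $u=b^2$ with $\Nm(b)=1$. Then $\gamma=fb^{-1}$ lies in $\Gamma$ and $\gamma\Lo=\Lambda$.

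For injectivity, suppose that $\gamma\in\Gamma$ fixes $\Lo$. By Lemma \ref{lem:lattices}(i), it is a unit $aX^i$ of $R$. The condition $\Nrd\gamma=1$ gives $i=0$ and $\Nm(a)=1$, while $\gamma^*\gamma=1$ gives $a=\pm1$. Since $\Nm(-1)=-1$, we conclude that $\gamma=1$.
\end{proof}

\subsection{The finite quotients}
By Lemma \ref{lem:norm}(i), every $\gamma\in\Gamma$ expands as $a_0+a_1X+a_2X^2+\cdots$ with $\Nm(a_0)=1$. For $i\ge1$, we have the normal subgroup
\[
\Gamma_i=\{\gamma\in\Gamma:\ \gamma\equiv1\pmod{X^i}\}.
\]
The next two lemmas bound the size and the girth of the quotient of $\mT$ by $\Gamma_t$.

\begin{lemma}\label{lem:index}
The order of $\Gamma/\Gamma_t$ divides $(p^2+p+1)p^{N-2}$.
\end{lemma}
\begin{proof}
The constant term embeds $\Gamma/\Gamma_1$ into a group of order $p^2+p+1$. For $i\ge1$, the coefficient of $X^i$ embeds $\Gamma_i/\Gamma_{i+1}$ into the additive group of $K$, which has order $p^3$. If $3\mid i$, then by Lemma \ref{lem:norm}(ii) the image lies in the kernel of $\Tr$, which has order $p^2$. Finally, $3(t-1)-\lfloor(t-1)/3\rfloor=\lceil8(t-1)/3\rceil=N-2$.
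\end{proof}

\begin{lemma}\label{lem:key}
Let $\gamma\in\Gamma_t$ with $\gamma\ne1$, and let $\Lambda$ be self-dual. If $\mT$ has a walk of length $2\ell$ from $\Lambda$ to $\gamma\Lambda$, then $\ell>t$.
\end{lemma}
\begin{proof}
Let the walk be $\Lambda=\Lambda_0,L_1,\Lambda_1,\dots,L_\ell,\Lambda_\ell=\gamma\Lambda$, and put $\Lambda'=\Lambda_0+\dots+\Lambda_\ell$. Since $\Lambda_i\subseteq L_i$ and $L_i/\Lambda_{i-1}$ has length one, each summand adds at most one to the length of $\Lambda'/\Lambda$. So this length is at most $\ell$. As $(\gamma-1)\Lambda\subseteq\Lambda'$, the determinant of $\gamma-1$ on $V$ lies in $\pi^{-\ell}\mO$. Put
\[
F=w^\ell\Nrd(\gamma-1)\in Z[1/w].
\]
By \eqref{eq:adjoint}, $F$ acts on $V$ as a scalar in $\mO$. Lemma \ref{lem:lattices}(i) then shows that $F\in Z$. Thus $F$ is a Laurent polynomial in $T$. Since $\gamma^*=\gamma^{-1}$, $\Nrd\gamma=1$ and $\Nrd(-1)=-1$, we have
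\begin{equation}\label{eq:anti}
F(T^{-1})=w^\ell\Nrd(\gamma^{-1}-1)=w^\ell\Nrd(\gamma^{-1})\Nrd(1-\gamma)=-F(T).
\end{equation}

The element $\gamma-1$ is nonzero, and its expansion starts at $X^i$ for some $i\ge t$. By Lemma \ref{lem:norm}(i), $F$ is nonzero and its lowest power of $T$ is $T^{i-\ell}$. If $\ell\le t$, then $F$ has no negative powers of $T$. By \eqref{eq:anti}, it has no positive powers either, and its constant term is zero because $p$ is odd. This contradicts $F\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By Lemma \ref{lem:key}, a nontrivial element of $\Gamma_t$ moves every self-dual lattice by a distance greater than two. The same holds for blocks: if $\Lambda$ were adjacent to both $L$ and $\gamma L$, then $\Lambda,\gamma L,\gamma\Lambda$ would be a walk of length two. Hence $\Gamma_t\backslash\mT$ is a simple bipartite graph covered by $\mT$, and it has the same degrees.

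A cycle of length $2\ell$ in this quotient lifts to a walk without backtracking from a self-dual lattice $\Lambda$ to $\gamma\Lambda$, for some $\gamma\in\Gamma_t$. Lemma \ref{lem:tree} gives $\gamma\ne1$, and Lemma \ref{lem:key} then gives $\ell>t$. So the quotient is the incidence graph of a hypergraph of girth greater than $t$, whose vertices are the orbits of self-dual lattices and whose edges are the orbits of blocks. By Lemma \ref{lem:trans}, its vertex set is $\Gamma/\Gamma_t$.

We now describe this hypergraph concretely. For an isotropic line $P$ of $\Lo/\pi\Lo$, let $L_P$ be the corresponding block, and put $S_P=\{\gamma\in\Gamma:\gamma\Lo\subseteq L_P\}$. The edges are the left translates of the images of the sets $S_P$ in $\Gamma/\Gamma_t$. The connected component $\mH$ of the identity has as its vertex set the subgroup $G$ generated by these images. By Lemma \ref{lem:index}, a disjoint union of copies of $\mH$ has exactly $(p^2+p+1)p^{N-2}$ vertices. Multiplying this number by $(p^3+1)/(p+1)=p^2-p+1$ gives the stated number of edges.

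It remains to compute the sets $S_P$. Let $\gamma\in S_P$ and $g=w\gamma$. Then $g\in R$ by Lemma \ref{lem:lattices}(i). Both $g$ and $g^*$ have reduced norm $w^3=T^{-3}+\cdots$, so Lemma \ref{lem:norm}(i) shows that $g=\sum_{i=-3}^3a_iX^i$. We can therefore list all $p^{21}$ such elements $g$ and keep those for which $g^*g=w^2$, $\Nrd g=w^3$, and $g$ maps $\Lo/\pi\Lo$ into $P$. The group $G$ and the edges are then found by multiplying series modulo $X^t$. All of this takes polynomial time.
\end{proof}

\begin{rmk}
For fixed $p$ and large $t$, the incidence graph has girth at least $(\frac32-o(1))\log_{p^2}v$. Here $v$ is its number of vertices, and $p^2$ is the geometric mean of the branching numbers $p^3$ and $p$. The corresponding constant is $\frac43$ for the regular graphs of \cite{LPS}, and the Moore bound is $2$.
\end{rmk}

\section{The connection with extremal graph theory}
\subsection{Passing to fixed uniformity}
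We use the following substitution principle from \cite{P26}.

\begin{lemma}\label{lem:sub}
Let $t\ge2$, and let $\mH$ be a hypergraph of girth greater than $t$. Replace each edge $e$ of $\mH$ by an $s$-uniform hypergraph of girth greater than $t$ on the vertices of $e$, where $s\ge2$. Then the new edges are distinct, and they form a hypergraph of girth greater than $t$.
\end{lemma}
\begin{proof}
Two edges of $\mH$ share at most one vertex, so each new edge lies in a unique edge of $\mH$. Consider a new Berge cycle with vertices $x_1,\dots,x_\ell$, where $\ell\le t$. Let $e_i$ be the edge of $\mH$ that contains its $i$-th edge. The $e_i$ are not all equal, since the inserted hypergraphs have girth greater than $t$. So we may assume that $e_\ell\ne e_1$. The closed walk $x_1,e_1,x_2,\dots,e_\ell,x_1$ in the incidence graph of $\mH$ passes through $x_1$ only once, entering and leaving by different edges. It therefore contains a cycle of length at most $2t$, a contradiction.
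\end{proof}

We iterate this lemma as in \cite{P26}. By using primes at every step, we lose only a constant factor in total.

\begin{lemma}\label{lem:iterate}
Fix $s,t,N\ge2$. Suppose that for every large prime $p$ there is a $(p+1)$-uniform hypergraph of girth greater than $t$ with at most $(p+1)^N$ vertices and at least $p^{N+2}$ edges. Then $\ex_s(v,t)=\Omega(v^{\alpha})$, where $\alpha=1+\frac3{N-1}$. If the given hypergraphs can be constructed in polynomial time, then so can the resulting ones.
\end{lemma}
\begin{proof}
For large $v$, let $p$ be the largest prime with $(p+1)^N\le v$. Lemma \ref{lem:sub} gives
\[
\ex_s(v,t)\ge p^{N+2}\ex_s(p,t).
\]
By the prime number theorem with its classical error term, the largest prime below $x$ is $x-O(x/\log x)$. Hence there are constants $B>0$ and $v_0$ such that, for $v\ge v_0$, the inequality above holds, $p\ge s$, and $p^{N\alpha}\ge v^\alpha\exp(-B/\log v)$.

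We prove by induction that $\ex_s(v,t)\ge c\,v^\alpha\exp(B/\log v)$ for all $v\ge s$. For $v<v_0$, a single edge suffices if $c>0$ is small enough. For $v\ge v_0$, we use $N+2+\alpha=N\alpha$ and $\log p\le\frac12\log v$ to obtain
\[
\ex_s(v,t)\ge c\,p^{N+2+\alpha}\exp(B/\log p)\ge c\,p^{N\alpha}\exp(2B/\log v)\ge c\,v^\alpha\exp(B/\log v).
\]
The construction makes one recursive call, on at most $\sqrt v$ vertices, and copies the result into each edge. So it runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper} and Theorem \ref{thm:main}(i), (ii)]
The hypergraphs of Theorem \ref{thm:base} satisfy the hypothesis of Lemma \ref{lem:iterate}, with $N-1=\lceil(8t-5)/3\rceil$. This proves Theorem \ref{thm:hyper}. Now take $s=r+1$ and $v=q$, identify the vertices with the elements of $\F_q$, and keep any $n/(r+1)$ of the edges. Theorem \ref{thm:crit} gives part (i).

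For part (ii), we have $t=5$. For every prime $p$, there is a generalized hexagon of order $(p,p^3)$ \cite{T95}. It is a $(p+1)$-uniform hypergraph of girth six with $(p+1)(p^8+p^4+1)$ vertices and $(p^3+1)(p^8+p^4+1)$ edges. We apply Lemma \ref{lem:iterate} with $N=9$, and then Theorem \ref{thm:crit}.
\end{proof}

A single substitution gives a bound with no hidden constants, in which $d$ and $r$ may grow with $q$.

\begin{cor}
Let $d\ge5$, $r\ge d-2$ and $N=\lceil(8t-2)/3\rceil$. If $p\ge\max\{7,r\}$ is a prime and $q\ge(p+1)^N$ is a prime power, then there is a $q$-ary optimal LRC with distance $d$, locality $r$ and length at least $\frac12p^{N+3}$.
\end{cor}
\begin{proof}
Replace each edge in Theorem \ref{thm:base} by $\lfloor\frac{p+1}{r+1}\rfloor$ disjoint subsets of size $r+1$. These cover at least half of the edge. Now apply Lemma \ref{lem:sub} and Theorem \ref{thm:crit}.
\end{proof}

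\subsection{Girth five}
For $d=9,10$, we use the sets that Yekhanin constructed for nonlinear codes of distance five.

\begin{prop}[{\cite[Sections 3--5]{Y26}}]\label{prop:yek}
Fix an integer $B\ge1$. For every large $u$, there are a finite field $\F$ of characteristic greater than $B$ with $|\F|=u^{1+o(1)}$, and a set $S\subseteq\F$ with $|S|\ge u$, having the following property. If $x_1,\dots,x_\ell\in S$ are distinct, $\ell\le4$, and $\delta_1,\dots,\delta_\ell$ are integers with $|\delta_i|\le B$ and $\sum_i\delta_i=0$, then $\sum_i\delta_ix_i=\sum_i\delta_ix_i^2=0$ holds only when all $\delta_i$ are zero.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We insert these sets into the Ruzsa--Szemer\'edi type hypergraph studied in \cite{HTT}. Put $s=r+1$ and $B=2^{s+2}$. On the vertex set $[s]\times\F^2$, take the edges
\[
e(y,x)=\{(j,\;y+2^j(x,x^2)):\ j\in[s]\},\qquad y\in\F^2,\ x\in S.
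\]
These $|\F|^2|S|$ edges are distinct, and two of them with the same $x$ are disjoint.

Suppose that $e(y_1,x_1),\dots,e(y_\ell,x_\ell)$ form a Berge cycle with $\ell\le4$, and let $j_i$ be the first coordinate of its $i$-th vertex. Then $j_i\ne j_{i+1}$ and $x_i\ne x_{i+1}$ for all $i$. Put $c_i=2^{j_{i+1}}-2^{j_i}\ne0$. Going once around the cycle gives $\sum_ic_i=0$ and $\sum_ic_i(x_i,x_i^2)=0$. Collect the terms with equal $x_i$. By Proposition \ref{prop:yek}, each collected coefficient is zero, so each value of $x_i$ occurs at least twice. This forces $\ell=4$, $x_1=x_3\ne x_2=x_4$ and $c_1+c_3=0$. Then $2^{j_1}+2^{j_3}=2^{j_2}+2^{j_4}$, so $j_1\in\{j_2,j_4\}$, a contradiction.

Hence the girth is greater than $t=4$. Choosing $u=q^{1/2-o(1)}$ with $s|\F|^2\le q$, we obtain at least $u^3=q^{3/2-o(1)}$ edges on at most $q$ vertices. Theorem \ref{thm:crit} completes the proof.
\end{proof}

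\begin{thebibliography}{99}

\bibitem{BC11} C. Ballantine and D. Ciubotaru. Ramanujan bigraphs associated with $SU(3)$ over a $p$-adic field. \emph{Proc. Amer. Math. Soc.} 139 (2011), 1939--1953.

\bibitem{BFG15} C. Ballantine, B. Feigon, R. Ganapathy, J. Kool, K. Maurischat and A. Wooding. Explicit construction of Ramanujan bigraphs. In \emph{Women in Numbers Europe}, Springer, 2015. arXiv:1502.02739.

\bibitem{CS98} D. I. Cartwright and T. Steger. A family of $\tilde A_n$-groups. \emph{Israel J. Math.} 103 (1998), 125--140.

\bibitem{EFMP} S. Evra, B. Feigon, K. Maurischat and O. Parzanchevski. Ramanujan bigraphs. arXiv:2312.06507.

\bibitem{GS} P. Gille and T. Szamuely. \emph{Central Simple Algebras and Galois Cohomology}. Cambridge University Press, 2006.

\bibitem{GHSY12} P. Gopalan, C. Huang, H. Simitci and S. Yekhanin. On the locality of codeword symbols. \emph{IEEE Trans. Inform. Theory} 58 (2012), 6925--6934.

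\bibitem{GXY} V. Guruswami, C. Xing and C. Yuan. How long can optimal locally repairable codes be? arXiv:1807.01064.

\bibitem{HTT} K. Haymaker, M. Tait and C. Timmons. Hypergraphs of girth 5 and 6 and coding theory. arXiv:2404.01839.

\bibitem{H02} S. Hoory. The size of bipartite graphs with a given girth. \emph{J. Combin. Theory Ser. B} 86 (2002), 215--220.

\bibitem{J18} L. Jin. Explicit construction of optimal locally recoverable codes of distance 5 and 6 via binary constant weight codes. arXiv:1808.04558.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{LSV05} A. Lubotzky, B. Samuels and U. Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European J. Combin.} 26 (2005), 965--993.

\bibitem{LXY} Y. Luo, C. Xing and C. Yuan. Optimal locally repairable codes of distance 3 and 4 via cyclic codes. arXiv:1801.03623.

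\bibitem{M88} G. A. Margulis. Explicit group-theoretic constructions of combinatorial schemes and their applications in the construction of expanders and concentrators. \emph{Problems Inform. Transmission} 24 (1988), 39--46.

\bibitem{M94} M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. \emph{J. Combin. Theory Ser. B} 62 (1994), 44--62.

\bibitem{P26} N. G. Parvatov. Uniform hypergraphs of girth 6 and 8 from generalized polygons. arXiv:2601.06374.

\bibitem{ST20} C. Shangguan and I. Tamo. Sparse hypergraphs with applications to coding theory. \emph{SIAM J. Discrete Math.} 34 (2020), 1493--1504.

\bibitem{TB14} I. Tamo and A. Barg. A family of optimal locally recoverable codes. \emph{IEEE Trans. Inform. Theory} 60 (2014), 4661--4676.

\bibitem{T95} J. A. Thas. Generalized polygons. In \emph{Handbook of Incidence Geometry}, North-Holland, 1995.

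\bibitem{T79} J. Tits. Reductive groups over local fields. In \emph{Automorphic Forms, Representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{XY} C. Xing and C. Yuan. Construction of optimal locally recoverable codes and connection with hypergraph. arXiv:1811.09142.

\bibitem{Y26} S. Yekhanin. Nonlinear fixed-distance codes via real lifts of moment configurations. arXiv:2610.19960.

\end{thebibliography}
\end{document}
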